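\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\qedsym}{\hfill$\square$}
\begin{document}

\title{Exact Persistence Exponent in Advection of Passive Scalar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, without any closure, the persistence exponent of a diffusing scalar advected by a Gaussian velocity field that is white in time. The dimension $d$, the positive molecular diffusivity, and the strength and compressibility of the flow are arbitrary. The velocity correlation is isotropic, H\"older continuous, and decays at least as some power of the distance. We prove that the scalar keeps its sign at a fixed point up to time $t$ with probability $t^{-\theta_d+o(1)}$, where $\theta_d$ is the exponent of pure diffusion. This holds for almost every flow and also after averaging over flows. In two dimensions the exponent is exactly $3/16$. For the one-dimensional spectrum $|k|^{-(2+\alpha)}$, $0<\alpha<1$, with any infrared cutoff, it is $\theta_1<0.133$, in place of the $\alpha$-dependent values $0.29$--$0.65$ predicted earlier. When the cutoff is removed, the persistence probability tends to zero at every positive time.
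\end{abstract}
\maketitle

The persistence of a fluctuating field is the probability that its value at a given point keeps one sign up to time $t$. In many nonequilibrium systems it decays as $t^{-\theta}$, with an exponent that is not fixed by the usual scaling exponents \cite{BMS}. The signal at one point is non-Markovian, so $\theta$ depends on its whole history. Exact results are rare even for Gaussian signals.

The standard example is diffusion in $d$ dimensions from Gaussian initial data \cite{MSBC,DHZ}. In the time $T=\ln t$, the normalized field at a point becomes a smooth stationary Gaussian process $Y$ with correlator
\begin{equation}\label{f}
f(T)=[\mathrm{sech}(T/2)]^{d/2}.
\end{equation}
Dembo and Mukherjee (Lemma 1.1 of Ref.~\cite{DM}) proved that for every real $d>0$ the limit
\begin{equation}\label{theta}
\theta_d=-\lim_{T\to\infty}T^{-1}\ln\Prob\big(Y>\varepsilon_T\text{ on }[0,T]\big)
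\end{equation}
exists and is the same for every choice of $\varepsilon_T\to0$. They also showed that $\theta_d/\sqrt d$ is nondecreasing and $\theta_d/d$ is nonincreasing. The value $\theta_2=3/16$ was found by Poplavskyi and Schehr \cite{PS} and also follows from the rigorous asymptotics of Ref.~\cite{FTZ}; see Ref.~\cite{DC} for recent developments.

Chakraborty \cite{Ch} asked how random advection changes this exponent. For a one-dimensional velocity with spectrum $|k|^{-(2+\alpha)}$, he used a self-consistent closure to replace the dynamics by fractional diffusion. This gives the correlator (\ref{f}) with $d$ replaced by $4/(1-\alpha)$, which he analyzed by the independent interval approximation (IIA). The advected scalar itself is not Gaussian, and we know of no rigorous result on its persistence. The closest work is the local limit theorem of Dunlap and Gu \cite{DG}, a mean square estimate for smooth flows with compactly supported correlations; see also Ref.~\cite{KLM}. Such estimates do not control an event of probability $t^{-\theta}$. Rare flows could dominate it, and even for Gaussian processes convergence of correlators does not imply convergence of exponents \cite{DM}. Here we solve the problem for the advected equation itself, in every dimension.

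The scalar obeys, in the Stratonovich sense,
\begin{equation}\label{model}
\partial_t\phi+v\cdot\nabla\phi=D\nabla^2\phi,\qquad
\av{v_i(x,t)v_j(y,t')}=R_{ij}(x-y)\,\delta(t-t'),
\end{equation}
with $x\in\mathbb R^d$, $D>0$ and $v$ centered Gaussian \cite{Kr}. The law of $v$ is invariant under rotations and reflections, so $R$ is even and $R(0)=2\kappa I$. No condition is placed on $\nabla\cdot v$. We assume that for some $a\in(0,1)$ and $C_R<\infty$,
\begin{equation}\label{hyp}
|R(x)-R(y)|\le C_R|x-y|^a,\qquad |R(x)|\le C_R(1+|x|)^{-a}.
\end{equation}
The initial field is centered, stationary, Gaussian and independent of $v$. Its covariance $c(x)\ge0$ is smooth, $c(0)>0$, and $c$ and each of its derivatives are $O(e^{-|x|})$.

The velocity of Ref.~\cite{Ch} has infinite variance. With an infrared cutoff $L$ its correlation is
\begin{equation}\label{matern}
R(x)=g_0\int\dd k\;e^{ikx}\,(k^2+L^{-2})^{-1-\alpha/2},\qquad -1<\alpha<1,
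\end{equation}
where $g_0>0$. This function is H\"older continuous and decays exponentially, so it satisfies (\ref{hyp}).

Let $P(t|v)$ be the probability, given the flow, that $\phi(0,r)\ne0$ for all $0\le r\le t$. Let $P(t)=\av{P(t|v)}$.

\medskip
\noindent\textbf{Theorem 1.} \emph{As $t\to\infty$, $P(t|v)=t^{-\theta_d+o(1)}$ for almost every $v$, and}
\begin{equation}\label{main}
\av{P(t|v)^q}=t^{-q\theta_d+o(1)}\qquad\text{\emph{for every }}q>0 .
\end{equation}
\emph{In particular $P(t)=t^{-\theta_d+o(1)}$, and $P(t)=t^{-3/16+o(1)}$ in two dimensions.}

\medskip
\noindent\textbf{Theorem 2.} \emph{For $d=1$ and the correlation (\ref{matern}), $P(t)\to0$ as $L\to\infty$ for every fixed $t>0$.}
\medskip

We will show that the flow can be replaced by an eddy diffusivity after an early time $s$, and then compute the two-time correlator for a fixed flow. Every error will be a negative power of time, with the \emph{same power in all moments}. This is what rules out the rare flows. Switching off the noise for most of the evolution is an idea from Ref.~\cite{DG}, and comparison with $Y$ on a window $[t^\delta,t]$ follows Ref.~\cite{DPSZ}. Lemma~1 uses the iteration over scales of Avellaneda and Lin \cite{AL}. Related iterations and energy inequalities for transport noise appear in Ref.~\cite{Ag}.

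We first take $R$ smooth with bounded derivatives, and remove this restriction after Lemma 4. Throughout, $p$ is an arbitrary even integer and $\|\cdot\|_p$ is the $L^p$ norm over both the flow and the initial field. Constants $C$ depend only on $p,d,D,c,a,C_R$.

We begin with the Green's function. With $V=\int v\,\dd t$ and $\nu=D+\kappa$, the It\^o form of Eq.~(\ref{model}) is
\begin{equation}\label{ito}
\dd\phi=\nu\nabla^2\phi\,\dd t-\nabla\phi\cdot V(x,\dd t).
\end{equation}
Its solution is smooth in space, its derivatives have all moments, and
\[
\phi(x,t)=\int K_{s,t}(x,\dd y)\,\phi(y,s).
\]
Here $K_{s,t}(x,\cdot)$ is the law, given $v$, of a diffusing fluid particle followed backward from $(x,t)$ to time $s$ \cite{Ku,FGV}. It is a probability kernel depending only on the flow in $[s,t]$. Its average is the heat kernel $G_{t-s}$, where $G_t(x)=(4\pi\nu t)^{-d/2}e^{-|x|^2/4\nu t}$. Thus the exact self-energy is $\Sigma=\kappa k^2$. More generally, the average of $K_{s,t}^{\otimes p}$ is the semigroup of the $p$-particle generator
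\begin{equation}\label{Mp}
M_p=D\sum_i\nabla_i^2+\frac12\sum_{i,j}R(x_i-x_j):\nabla_i\nabla_j .
\end{equation}
The coefficient matrix of $M_p$ lies between $D$ and $D+p\kappa$.

Define
\[
N(t)=\|\phi(0,t)\|_p,\qquad \omega_t(\ell)=\sup_{|x|\le\ell}\|\phi(x,t)-\phi(0,t)\|_p\le2N(t).
\]
By Jensen's inequality $N$ is nonincreasing. Stationarity and the triangle inequality give $\|\phi(x,t)-\phi(y,t)\|_p\le(1+|x-y|/\ell)\,\omega_t(\ell)$. Since $K_{t,t+r}$ is independent of $\phi(t)$, Jensen's inequality then gives, for $r\le2\ell^2$,
\begin{equation}\label{triv}
\|\phi(0,t+r)-\phi(0,t)\|_p+\|(G_r*\phi(t))(0)-\phi(0,t)\|_p+\omega_{t+r}(\ell)\le C\omega_t(\ell).
\end{equation}
The first step is a regularity estimate whose exponent does not deteriorate with $p$.

\medskip
\noindent\textbf{Lemma 1.} \emph{For $t\ge0$ and $0<\ell\le\sqrt\tau$, we have $\omega_{t+\tau}(\ell)\le C(\ell/\sqrt\tau)^{1/2}\,\omega_t(\sqrt\tau)$.}

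\smallskip
\noindent\emph{Proof.} Fix $t$ and any $\ell>0$. We may assume $\omega_t(\ell)>0$. Put
\[
\psi(x,r)=\frac{\phi(\ell x,t+\ell^2r)-\phi(0,t)}{\omega_t(\ell)},\qquad
F(x_1,\dots,x_p,r)=\Big\langle\prod_{i=1}^p\psi(x_i,r)\Big\rangle .
\]
Then $\partial_rF=\mathcal A:\nabla\nabla F$, where $\mathcal A$ is the coefficient matrix of (\ref{Mp}) with $R$ replaced by $R(\ell\,\cdot)$. By (\ref{triv}), $|F|\le C\prod_i(1+|x_i|)$ for $r\le1$. The Krylov--Safonov theorem \cite{KS} gives interior H\"older estimates for such equations that depend only on the dimension, the ellipticity bounds and the local supremum of the solution. Hence $F(\cdot,1/2)$ has a modulus of continuity on each ball that is independent of $\ell$ and $t$.

Let $\dd X=\sqrt{2\mathcal A(X)}\,\dd B$, with $B$ a standard Brownian motion, start from a point $\mathbf x$ with all $|x_i|\le1$. In each of the limits $\ell\to0$ and $\ell\to\infty$ there is a constant matrix $\mathcal A_*\ge D$ such that
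\begin{equation}\label{Aconv}
\int_0^{1/2}\av{|\mathcal A(X_r)-\mathcal A_*|^2}\,\dd r\to0,
\end{equation}
uniformly in $\mathbf x$. For $\ell\to0$, replace every $R$ by $R(0)$ and use the first bound in (\ref{hyp}). For $\ell\to\infty$, take $\mathcal A_*=\nu I$. A coordinate of $X^i-X^j$, $i\ne j$, is a martingale whose quadratic variation grows at a rate between $4D$ and $4D+8\kappa$. By the occupation time formula it spends a mean time at most $Ch$ in $[-h,h]$. Outside this interval, $|R(\ell(X^i-X^j))|\le C(\ell h)^{-a}$. Taking $h=\ell^{-1/2}$ proves (\ref{Aconv}).

The square root is Lipschitz on uniformly positive matrices, so $X_{1/2}-\mathbf x-\sqrt{2\mathcal A_*}B_{1/2}\to0$ in mean square. Therefore $F(\mathbf x,1)=\av{F(X_{1/2},1/2)}$ differs by a uniform $o(1)$ from a nondegenerate Gaussian convolution of $F(\cdot,1/2)$. The mixed derivative $\nabla_1\cdots\nabla_p$ of this convolution is bounded by $C$ for $|x_i|\le1$. Now $\av{[\psi(x,1)-\psi(0,1)]^p}$ is the mixed difference of $F(\cdot,1)$ between $x$ and $0$ in all $p$ variables. Thus, for $\lambda\le1$,
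\[
\omega_{t+\ell^2}(\lambda\ell)^p\le\big(C_0\lambda^p+o(1)\big)\,\omega_t(\ell)^p\qquad(\ell\to0\text{ or }\ell\to\infty).
\]
Fix $\lambda\le1/2$ with $C_0\lambda^p\le\lambda^{p/2}/2$. Then
\begin{equation}\label{step}
\omega_{t+\ell^2}(\lambda\ell)\le\lambda^{1/2}\omega_t(\ell)
\end{equation}
for all $\ell$ outside a fixed compact subinterval of $(0,\infty)$. Inside that interval, (\ref{triv}) gives (\ref{step}) with $C$ in place of $\lambda^{1/2}$.

Apply this successively at the scales $\ell_j=\lambda^j\sqrt{(1-\lambda^2)\tau}$, for which $\sum_j\ell_j^2=\tau$. Only a bounded number of them lie in the exceptional interval. After $j$ steps the oscillation at scale $\ell_j$ is at most $C\lambda^{j/2}\omega_t(\sqrt\tau)$. The time remaining is at most $2\ell_j^2$, so (\ref{triv}) carries this bound to time $t+\tau$. Monotonicity in $\ell$ handles the intermediate scales, and (\ref{triv}) handles $\ell>\ell_0$. \qedsym
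\medskip

We can now estimate the effect of the advective term over a long interval.

\medskip
\noindent\textbf{Lemma 2.} \emph{For $t\ge0$ and $\tau\ge1$, we have $\|\phi(0,t+\tau)-(G_\tau*\phi(t))(0)\|_p\le C\tau^{-a/8}N(t)$.}

\smallskip
\noindent\emph{Proof.} We may assume $\tau\ge4$. Put $t'=t+\tau$, and let $\mathcal F_r$ be generated by the initial field and the flow up to time $r$. For $t\le r\le t'$ define
\[
H_r=(G_{t'-r}*\phi(r))(0),\quad U_r=(G_{t'-r}*\phi(r)^2)(0),\quad
A_r=2D\int_t^r(G_{t'-r'}*|\nabla\phi(r')|^2)(0)\,\dd r'.
\]
By Eq.~(\ref{ito}) the drift of $\phi^2$ is $\nu\nabla^2\phi^2-2D|\nabla\phi|^2$. Hence $H$ and $U+A$ are martingales. With $\xi=\int K_{t,t'}(0,\dd y)\phi(y,t)^2$, Jensen's inequality gives
\[
\av{A_{t'}-A_r|\mathcal F_r}\le U_r\le\av{\xi|\mathcal F_r}.
\]
For a continuous increasing adapted process starting from zero, such a bound implies $\|A_{t'}\|_q\le q\|\xi\|_q$ for $q\ge1$ (the Garsia--Neveu lemma \cite{DeM}). Thus $\|A_{t'}\|_{p/2}\le CN(t)^2$.

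Write $G=G_{t'-r}$. The quadratic variation of $H$ satisfies
\[
\frac{\dd[H]}{\dd r}=\iint G(y)G(y')\,\nabla\phi(y)\cdot R(y-y')\nabla\phi(y')\,\dd y\,\dd y'
\le\frac{\sup(G*|R|)}{2D}\,\frac{\dd A}{\dd r}\le C(t'-r)^{-a/2}\frac{\dd A}{\dd r}.
\]
The Burkholder--Davis--Gundy (BDG) inequality yields $\|H_{t'-\sqrt\tau}-H_t\|_p\le C\tau^{-a/8}N(t)$. For the last stretch, (\ref{triv}) and Lemma 1 give
\[
\|H_{t'}-H_{t'-\sqrt\tau}\|_p\le C\omega_{t'-\sqrt\tau}(\tau^{1/4})\le C\tau^{-1/8}N(t).
\]
Adding the two bounds proves the lemma. \qedsym
\medskip

To sum these errors over many intervals we use the short range of the initial correlations. Let $\tau\ge1$ and $e(x)=\int k(x,\dd y)\phi(y,0)$, where $k$ is a kernel $G_r*K_{0,r'}$ with $r+r'\le\tau$, or a difference of two such kernels. Each of them averages to $G_{r+r'}$. By Jensen's inequality,
\begin{equation}\label{W}
W(x)=\int|k|(x,\dd y)\,e^{|y-x|/\sqrt\tau}\qquad\text{satisfies}\qquad\|W(x)\|_p\le C .
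\end{equation}
The decay of $c$ and the triangle inequality give
\begin{equation}\label{loc}
|\av{e(x)e(y)|v}|\le Ce^{-|x-y|/\sqrt\tau}\,W(x)W(y).
\end{equation}
The $L^{p/2}$ norm of the left side is also at most $\|e(0)\|_p^2$. Set $\eta=a/(8d)$. A weighted geometric mean of the two bounds is $C\|e(0)\|_p^{2-2\eta}e^{-\eta|x-y|/\sqrt\tau}$. Given $v$, the variable $(G_t*e)(0)$ is Gaussian with variance $\iint G_t(x)G_t(y)\av{e(x)e(y)|v}$. Since $\int G_t^2\le Ct^{-d/2}$, we obtain
\begin{equation}\label{clt}
\|(G_t*e)(0)\|_p\le C(\tau/t)^{d/4}\,\|e(0)\|_p^{1-\eta}.
\end{equation}

\medskip
\noindent\textbf{Lemma 3.} \emph{We have $N(t)\le C(1+t)^{-d/4}$, and}
\begin{align}
\|\phi(0,t)-(G_{t-s}*\phi(s))(0)\|_p&\le Ct^{-d/4}s^{-a/16} &&(1\le s\le t/2),\label{restart}\\
\|\phi(0,t+h)-\phi(0,t)\|_p&\le Ch^{1/4}(1+t)^{-(d+1)/4} &&(0\le h\le1+t).\label{time}
\end{align}

\noindent\emph{Proof.} Let $r_j=2^js$ for $0\le j\le J$, where $t/4<r_J\le t/2$, and let $r_{J+1}=t$. With $e_j=\phi(r_{j+1})-G_{r_{j+1}-r_j}*\phi(r_j)$,
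\[
\phi(t)-G_{t-s}*\phi(s)=\sum_{j=0}^JG_{t-r_{j+1}}*e_j .
\]
Put $b(t)=\sup_{1\le r\le t}r^{d/4}N(r)$, which is finite. Lemma 2 gives $\|e_j(0)\|_p\le Cr_j^{-a/8-d/4}b(t)$. For $j<J$ we have $t-r_{j+1}\ge t/2$ and use (\ref{clt}) with $\tau=r_{j+1}$. For $j=J$ we use $r_J>t/4$ and $\|e_J(0)\|_p\le C\|e_J(0)\|_p^{1-\eta}$. Since $\eta d/4-(1-\eta)a/8\le-a/16$, the left side of (\ref{restart}) is at most
\[
Ct^{-d/4}\sum_jr_j^{d/4}\big(r_j^{-a/8-d/4}b(t)\big)^{1-\eta}\le Ct^{-d/4}s^{-a/16}\,b(t)^{1-\eta}.
\]
Take $s=1$ and apply (\ref{clt}) to $e=\phi(1)$. This gives $b(t)\le C+Cb(t)^{1-\eta}$, so $b$ is bounded. The bound on $N$ and (\ref{restart}) follow.

By (\ref{triv}), the left side of (\ref{time}) is at most $C\omega_t(\sqrt h)$. Suppose $t\ge1$. Use Lemma 1 from time $t/2$ if $h\le t/2$, and $\omega_t\le2N(t)$ otherwise. Suppose $t<1$. Use $\omega_0(\ell)\le C\ell$, together with Lemma 1 from time $0$ if $h\le t$, and with (\ref{triv}) otherwise. \qedsym
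\medskip

We turn to the two-time correlator. For fixed $s$, define
\[
Z_u=(G_u*\phi(s))(0),\qquad \Gamma(u,u')=\av{Z_uZ_{u'}|v}.
\]
Given the flow, $Z$ is a centered Gaussian process. Its covariance $\Gamma$ is random, but it is self-averaging.

\medskip
\noindent\textbf{Lemma 4.} \emph{For each $s\ge1$ there is a nonrandom $m_s$, with $\int c\le m_s\le Cs^{d/2}$, such that for $u,u'\ge s$}
\begin{equation}\label{cov}
\|\Gamma(u,u')-m_sG_{u+u'}(0)\|_p\le Cs^{2d}(uu')^{-d/4-a/16}.
\end{equation}

\noindent\emph{Proof.} The function $Q_r(z)=\av{\phi(z,r)\phi(0,r)}\ge0$ solves $\partial_rQ=(2\nu I-R(z)):\nabla\nabla Q$ with $Q_0=c$. This equation is uniformly parabolic with H\"older coefficients. Equation (\ref{loc}) bounds $Q_r$. The local Schauder estimate on unit cylinders, valid up to the initial time \cite{LSU}, then bounds its gradient:
\begin{equation}\label{Q}
Q_r(z)+|\nabla Q_r(z)|\le Cw(z),\qquad w(z)=e^{-|z|/\sqrt s},\quad 0\le r\le s.
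\end{equation}
Set $m_s=\int Q_s\le Cs^{d/2}$. Since $\av{\Gamma}=\int G_{u+u'}Q_s$,
\begin{equation}\label{mean}
|\av\Gamma-m_sG_{u+u'}(0)|\le Cs^{d/2+1}(u+u')^{-d/2-1},
\end{equation}
which is within the bound (\ref{cov}). The mean of $Z_u$ given the initial field is $(G_{u+s}*\phi(\cdot,0))(0)$, so $\av{Z_u^2}\ge\int G_{2u+2s}\,c$. Dividing by $G_{2u}(0)$ and letting $u\to\infty$ gives $m_s\ge\int c$.

For the fluctuations, let $\mu_r=\int\dd x\,G_u(x)K_{r,s}(x,\cdot)$, and define $\mu'_r$ likewise with $u'$. The quantity
\[
\Gamma_r=\iint Q_r(x-y)\,\mu_r(\dd x)\mu_r'(\dd y)
\]
is the mean of $Z_uZ_{u'}$ given the flow in $[r,s]$. As $r$ decreases from $s$ to $0$, it is a martingale running from $\av\Gamma$ to $\Gamma$. By It\^o's formula for two backward particles, its increment is, up to sign,
\[
\iint\nabla Q_r(x-y)\cdot[V(x,\dd r)-V(y,\dd r)]\,\mu_r(\dd x)\mu'_r(\dd y).
\]
Its quadratic variation therefore grows at a rate at most
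\begin{equation}\label{rate}
C\iint|R(x-x')|\,\gamma_r(\dd x)\gamma_r(\dd x'),\qquad \gamma_r=(w*\mu_r')\mu_r+(w*\mu_r)\mu'_r .
\end{equation}

Divide space into unit cubes $I_z$ centered at $z\in\mathbb Z^d$. Put $g_z=(G_u*w)(z)$ and $g'_z=(G_{u'}*w)(z)$. The bound (\ref{W}), applied to $K_{r,s}$, gives $\|\mu_r(I_z)\|_{2p}\le Cg_z$, and likewise for $\mu'_r$. Hence
\[
\|\gamma_r(I_z)\|_p\le C\bar\gamma_z,\qquad \bar\gamma=(w*g')g+(w*g)g',
\]
where the convolutions are now on the lattice. Write $|\cdot|_\rho$ for the norm of $\ell^\rho(\mathbb Z^d)$. We have $|w|_1+|g|_1\le Cs^{d/2}$ and $|g|_\infty\le Cs^{d/2}u^{-d/2}$. With $1/\rho=1-a/(4d)$, interpolation gives $|g|_{2\rho}\le Cs^{d/2}u^{-d/4-a/16}$. Thus
\[
|\bar\gamma|_\rho\le2|w|_1|g|_{2\rho}|g'|_{2\rho}\le Cs^{3d/2}(uu')^{-d/4-a/16}.
\]
The sequence $(1+|z|)^{-a}$ lies in $\ell^{2d/a}$. By Young's inequality, the $L^{p/2}$ norm of (\ref{rate}) is at most $C|\bar\gamma|_\rho^2$. The BDG inequality gives $\|\Gamma-\av\Gamma\|_p\le C\sqrt s\,|\bar\gamma|_\rho$. Together with (\ref{mean}), this proves (\ref{cov}). \qedsym
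\medskip

The correlator in (\ref{cov}) is that of pure diffusion, because
\begin{equation}\label{norm}
\frac{G_{u+u'}(0)}{\sqrt{G_{2u}(0)G_{2u'}(0)}}=\Big[\frac{2\sqrt{uu'}}{u+u'}\Big]^{d/2}=f(\ln u-\ln u').
\end{equation}
The flow enters only through the scale factors $\nu$ and $m_s$.

We now allow a rough $R$. The solution is then defined by smoothing the velocity (cf.\ Ref.~\cite{LR}). Convolve $v$ with a radial mollifier of radius $1/n$. The resulting correlations satisfy (\ref{hyp}) uniformly in $n$. Let $\phi_n$ be the corresponding solution, and put $\chi=\phi_n-\phi_{n'}$. It\^o's formula and stationarity give, as $n,n'\to\infty$,
\[
\frac{\dd}{\dd t}\av{\chi^2}\le-2D\av{|\nabla\chi|^2}+o(1)\av{|\nabla\chi|^2+|\nabla\phi_{n'}|^2},
\qquad 2D\int_0^\infty\av{|\nabla\phi_{n'}|^2}\,\dd t\le c(0).
\]
So $\phi_n(x,t)$ converges in mean square, uniformly in $t$, to a limit $\phi(x,t)$. The constants above did not depend on the smoothing. By Fatou's lemma, Lemmas 3 and 4 hold for the limit, after passing to a subsequence along which $m_s$ converges. Given $v$, the limit is still centered Gaussian. Its conditional covariances are nonnegative, because $c$ and $K$ are. By (\ref{time}) and Kolmogorov's criterion, $\phi(0,\cdot)$ has a continuous version, which we use.

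For a compact time interval $I$, let $\Pi(I)=\Prob(\phi(0,\cdot)>0\text{ on }I\,|\,v)$, so that $P(t|v)=2\Pi([0,t])$. For nonnegative covariances, Slepian's inequality \cite{Sl} gives
\begin{equation}\label{slep}
\Pi(I\cup I')\ge\Pi(I)\,\Pi(I').
\end{equation}

We also need $\Pi([0,t])>0$ for almost every $v$. Let $S(r)=\av{\phi(0,r)^2|v}$. For smooth $R$ put
\[
\varrho=1+\iint|y-y'|\,K_{0,r}(0,\dd y)K_{0,r}(0,\dd y').
\]
Some ball of radius $2\varrho$ carries at least half of the mass of $K_{0,r}(0,\cdot)$. Cover it by $C\varrho^d$ cells so small that $c(y-y')\ge c(0)/2$ within each. The Cauchy--Schwarz inequality gives
\begin{equation}\label{S}
1/S(r)\le C\varrho^d .
\end{equation}
Hence $\av{S(r)^{-3}}$ is bounded on bounded time intervals, and this bound survives the rough limit. By (\ref{time}) and Kolmogorov's criterion, $\sqrt S$ is almost surely H\"older continuous of order $1/5$. A zero of $S$ would make $S^{-3}$ nonintegrable, so almost surely $S$ has no zeros. By continuity of $\phi$, every time then has a neighborhood $I$ with $\Pi(I)>0$. Compactness and (\ref{slep}) give $\Pi([0,t])>0$.

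We are ready to determine the exponent.

\medskip
\noindent\textbf{Lemma 5.} \emph{Fix $\delta\in(0,1)$, $\zeta>0$ and $\Lambda<\infty$. Outside a set of flows of probability $O(t^{-\Lambda})$,}
\begin{equation}\label{window}
t^{-(1-\delta)\theta_d-\zeta}\le\Pi([t^\delta,t])\le t^{-(1-\delta)\theta_d+\zeta}.
\end{equation}

\noindent\emph{Proof.} We may assume that $\Lambda>\theta_d+1$ and that $t$ is large. Choose
\[
s=t^{\delta a/(32d)},\qquad \varepsilon=t^{-\delta a^2/(1024d)} .
\]
Then $s^{-a/16}=\varepsilon^2$ and $s^{2d}t^{-\delta a/8}=t^{-\delta a/16}\le\varepsilon^{14}$. Take a grid $u_i=u_0e^{ih}$ from $u_0=t^\delta-s$ to $u_n=t-s$, with $\varepsilon^8/2\le h\le\varepsilon^8$. Then $n+1\le\varepsilon^{-9}$ and $nh=(1-\delta)\ln t+o(1)$. Put
\[
t_i=s+u_i,\qquad \sigma_i^2=m_sG_{2u_i}(0)\ge t_i^{-d/2}/C,\qquad X_i=Z_{u_i}/\sigma_i .
\]
For $p\ge8$, Lemma 3 and Kolmogorov's maximal inequality give
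\begin{equation}\label{e1}
\Big\|\sup_{t_i\le r\le t_{i+1}}|\phi(0,r)/\sigma_i-X_i|\Big\|_p\le C\varepsilon^2 .
\end{equation}
Lemma 4 and Eq.~(\ref{norm}) give
\begin{equation}\label{e2}
\|\av{X_iX_j|v}-f((i-j)h)\|_p\le C\varepsilon^{14}.
\end{equation}
Now use Markov's inequality with $p$ large, and sum over $i$ and $j$. Outside a set of flows of probability $O(t^{-\Lambda})$, the following two statements hold.

(i) With conditional probability at least $1-t^{-\Lambda}$, all the suprema in (\ref{e1}) are less than $\varepsilon$.

(ii) The conditional covariance matrix $\mathsf C$ of $(X_i)$ and the covariance matrix $\mathsf C'$ of $(Y(ih))$ differ by at most $\varepsilon^{13}$ in each entry. Hence $\|\mathsf C-\mathsf C'\|\le\varepsilon^4$ in operator norm.

Fix such a flow. Realize the two Gaussian vectors by applying $\mathsf C^{1/2}$ and $\mathsf C'^{1/2}$ to the same standard normal vector. For positive semidefinite matrices, $\|\mathsf C^{1/2}-\mathsf C'^{1/2}\|\le\|\mathsf C-\mathsf C'\|^{1/2}$ \cite{Bh}. So each $X_i-Y(ih)$ has standard deviation at most $\varepsilon^2$. All these differences are less than $\varepsilon$, except with probability $2(n+1)e^{-1/(2\varepsilon^2)}$. The smooth process $Y$ varies by less than $\varepsilon$ on every grid interval, except with probability $O(t^{-\Lambda})$. Combining this with (i),
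\[
\Prob(Y>3\varepsilon\text{ on }[0,nh])-O(t^{-\Lambda})\le\Pi([t^\delta,t])\le\Prob(Y>-3\varepsilon\text{ on }[0,nh])+O(t^{-\Lambda}).
\]
By (\ref{theta}), both probabilities equal $t^{-(1-\delta)\theta_d+o(1)}$. \qedsym

\medskip
\noindent\emph{Proof of Theorem 1.} By the Borel--Cantelli lemma, for almost every $v$ and all rational $\delta$ and $\zeta$, (\ref{window}) holds for all large integers $t$. Since $\Pi([0,t])\le\Pi([t^\delta,t])$, letting $\delta,\zeta\to0$ gives $P(t|v)\le t^{-\theta_d+o(1)}$.

For the lower bound take $\delta=1/2$. By (\ref{slep}), for all integers $t\ge t_0(v)$,
\[
\Pi([0,t])\ge t^{-\theta_d/2-\zeta}\,\Pi([0,\lceil\sqrt t\,\rceil]).
\]
Iterate until the time falls below $t_0(v)$. The logarithms of the successive times add up to at most $2\ln t+O(\ln\ln t)$, and $\Pi([0,t_0(v)])>0$. Hence $P(t|v)\ge t^{-\theta_d-2\zeta-o(1)}$ for every $\zeta>0$. Monotonicity extends both bounds to noninteger $t$.

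For the moments, Lemma 5 gives $\av{P(t|v)^q}\le2^qt^{-q(1-\delta)\theta_d+q\zeta}+O(t^{-\Lambda})$ with $\Lambda$ arbitrary. This is the upper bound in (\ref{main}). The lower bound follows from Fatou's lemma, since $t^{\theta_d+\zeta}P(t|v)\to\infty$ almost surely. \qedsym
\medskip

One might expect an $\alpha$-dependent law to emerge when the cutoff in (\ref{matern}) is removed. Instead, the largest eddies sweep the scalar past the observer arbitrarily fast.

\medskip
\noindent\emph{Proof of Theorem 2.} In this proof, constants may depend on $t$, $\alpha$ and $g_0$, but not on $L$ or the smoothing. From (\ref{matern}), $\kappa\propto L^{1+\alpha}\to\infty$, whereas $R(0)-R(z)\le C|z|^{1+\alpha}$. The separation $z_r$ of two backward particles is a martingale whose quadratic variation grows at the rate $4D+2R(0)-2R(z_r)$. Since $0<1+\alpha<2$, Gronwall's inequality gives
\[
\av{|z_r-z_0|^2}\le C(1+|z_0|^{1+\alpha}),\qquad r\le t .
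\]
By Chebyshev's inequality, $Q_r(z_0)=\av{c(z_r)}\le C(1+|z_0|)^{\alpha-1}$. Taking $z_0=0$ and using (\ref{S}), we also get $\av{1/S(r)}\le C$. Both bounds survive the rough limit.

For fixed $0<r<r'\le t$, we have $\av{\phi(0,r)\phi(0,r')}=\int G_{r'-r}Q_r\to0$, because $\nu\to\infty$. The conditional covariance is nonnegative, so it tends to zero in probability. Thus, for any $n$ distinct times in $(0,t]$, the conditional correlation matrix tends to the identity in probability. The field is conditionally Gaussian, so $\limsup_{L\to\infty}P(t)\le2^{1-n}$. Now let $n\to\infty$. \qedsym
\medskip

Table A lists the exponents of the advected scalar. The middle column follows from Theorem 1, the value $\theta_2=3/16$ and the monotonicity properties stated after Eq.~(\ref{theta}). The last column quotes published numerical estimates for pure diffusion \cite{BMS}, which by Theorem 1 apply to every flow in our class.

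\begin{center}
\textbf{TABLE A}\\[4pt]
\begin{tabular}{|c|c|c|}
\hline
$d$ & rigorous result & published estimate\\
\hline
1 & $3/32\le\theta\le3/(16\sqrt2)<0.133$ & 0.1205\\
\hline
2 & $\theta=3/16$ & 0.1875\\
\hline
3 & $(3/16)\sqrt{3/2}\le\theta\le9/32$ & 0.2382\\
\hline
\end{tabular}
\end{center}

The exponents of Ref.~\cite{Ch} range from $0.29$ to $0.65$, and all lie outside the interval for $d=1$. The discrepancy is not due to the IIA. Solved exactly, the closure would give $\theta_{4/(1-\alpha)}\ge2\theta_1/\sqrt{1-\alpha}$, more than twice the true exponent for every $0<\alpha<1$.

In conclusion, advection by a white-in-time Gaussian flow satisfying (\ref{hyp}) leaves the persistence exponent of diffusion unchanged. This is true for rough, compressible and long-range correlated flows of any strength, both for a typical flow and for every positive moment of the persistence probability. For the spectrum $|k|^{-(2+\alpha)}$ with $|\alpha|<1$, the exponent is $\theta_1$ at every finite infrared cutoff, and no sign persists when the cutoff is removed. The proof uses $D>0$ in an essential way and does not cover pure advection. It identifies the exponent as $\theta_d$ in every dimension, but gives a closed form only for $d=2$.

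\end{document}
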